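\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\begin{document}
\title[Propagation along flat curves]{Propagation of CR singularities along flat curves in any codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the wave front set of a CR distribution on a generic manifold of any codimension propagates along every CR curve at which some CR manifold has sufficiently flat contact with the conormal bundle. The rate of flatness is optimal. As a consequence, CR curves of infinite type of Gevrey class $2$, in a hypersurface of the same class, propagate holomorphic extension; this fails in every larger Gevrey class.
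\end{abstract}
\maketitle

\section{Introduction}
N.~Hanges and F.~Treves proved in \cite{HT} that a CR function on a manifold $M\subset\C^n$ which extends holomorphically at one point of a complex curve of $M$ extends at all its points. The phenomenon is microlocal. The singularities of a CR distribution $f$ form a closed cone $\WF(f)$ in the conormal bundle $\Lambda$ of $M$ (Baouendi, Chang and Treves \cite{BCT}). This cone is propagated by the Nagano leaves contained in $\Lambda$ when $M$ is real analytic (Hanges and Sj\"ostrand \cite{HS}), and by minimal CR submanifolds of $\Lambda$ (Tr\'epreau \cite{Tr}; see also Tumanov \cite{Tu}). These results need a submanifold which lies exactly in $M$ or in $\Lambda$. L.~Baracco, T.V.~Khanh and G.~Zampieri found in \cite{BKZ} that an exponentially small error can be tolerated. They showed that, in the boundary of a domain of $\C^2$ of the form
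\begin{equation}\label{model}
x_2>h(z_1,y_2),\qquad \partial^j_{z_1}h=O(e^{-1/|y_1|^s})\ \text{ for } j\le2,\qquad s\ge1,
\end{equation}
the lines $y_1=0$, $z_2=\mathrm{const}$ propagate holomorphic extension. S.~Pinton \cite{P} showed that this fails for $s<1$. Sectors are treated in \cite{BP} and \cite{P}.

We show here that the microlocal theory itself is stable under flat errors, in every dimension and codimension. Flatness is measured by a nondecreasing function $\omega:[0,\infty)\to[0,1]$ with
\begin{equation}\label{log}
\int_0^1\log\omega(r)\,dr=-\infty,
\end{equation}
for instance $e^{-1/r}$ or, for small $r$, $e^{-1/(r|\log r|)}$. Let $\Sigma$ be any CR submanifold of $T^*\C^n$, and $\Gamma\subset\Lambda\setminus0$ a CR curve of $\Sigma$ such that
\[
\dist(\cdot,\Lambda)\le\omega(\dist(\cdot,\Gamma))\quad\text{on }\Sigma .
\]
Our main result, Theorem~\ref{main}, says that $\Gamma$ is either contained in $\WF(f)$ or disjoint from it. It also allows an error of size $\omega$ in the Cauchy--Riemann equations, so that no curve has to be real analytic.

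In particular, if a complex curve has such a contact with $M$ along a real curve $\gamma$, then the whole of $\WF(f)$ is transported linearly along $\gamma$ (Theorem~\ref{lift}); this covers \eqref{model}. But flatness is needed only in the conormal direction under consideration. For example, the manifold
\begin{equation}\label{example}
y_2=y_1^2,\qquad y_3=e^{-1/|y_1|}
\end{equation}
of $\C^3$ is everywhere minimal and its Levi form never vanishes, yet the singularities in the codirection $dz_3$ propagate along the $x_1$-axis. For manifolds and curves of Gevrey class $2$, no rate has to be assumed: the covectors which annihilate all brackets of CR vector fields propagate along any CR curve on which these brackets have constant rank (Theorem~\ref{gevrey}). Neither \eqref{log} nor the Gevrey order $2$ can be relaxed, in any codimension (Theorem~\ref{sharp}). We do not claim that flat contact is necessary for propagation on each individual manifold, and we do not know whether the constant rank assumption can be removed.

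The FBI transform is used as in Sj\"ostrand \cite{S}, and its combination with attached discs goes back to \cite{Tr}. The idea of thin discs along a real curve comes from \cite{BKZ}, and asymptotically holomorphic maps are used in the spirit of Dyn'kin \cite{D}. What is new is a quantitative iteration. We attach discs of width $r$ and length about $r|\log\omega(r)|$, each of which turns a decay rate $m$ of the FBI transform into $m^4$. Condition \eqref{log} says that the lengths of the successive discs have infinite sum.

\section{Stretching discs along CR curves}
Manifolds and maps are $C^\infty$ unless otherwise stated. Curves are defined on open intervals and have nonzero velocity. A CR curve of $\Sigma$ is a curve tangent to $T^c\Sigma=T\Sigma\cap iT\Sigma$. We write $z\cdot w=\sum z_jw_j$ and $z^2=z\cdot z$.

For $\ell\ge2$, let $D_\ell\subset\C$ be the smooth convex domain formed by the rectangle $[-\ell,0]\times(0,1)$ and two caps of fixed shape and width at most $1$. Put $I_\ell=[-\ell,1-\ell]\subset\partial D_\ell$, and let $\|\cdot\|$ be the norm of $C^{1,1/2}(\overline D_\ell)$. Constants never depend on $\ell$.

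\begin{Lem}\label{strip}
{\rm(i)} For real $g$ there is a holomorphic function $\mathcal Tg$ on $D_\ell$ with $\mathcal Tg(0)=0$, $\Re\mathcal Tg=g-g(0)$ on $\partial D_\ell$, and $\|\mathcal Tg\|\le C\ell\|g\|$.

{\rm(ii)} For some $C_0\ge1$, the harmonic measure of $I_\ell$ at the point $is$ is at least $se^{-C_0\ell}$ for $0<s\le\frac12$.
\end{Lem}
\begin{proof}
The local geometry of $\partial D_\ell$ is independent of $\ell$. By the maximum principle and the local Schauder estimates, the harmonic extension of $g|_{\partial D_\ell}$ has norm at most $C\|g\|$. The gradient of its conjugate obeys the same bound, and integration from $0$ gives (i). The harmonic measure of $I_\ell$ is bounded below at $\frac12-\ell+\frac i2$. Harnack's inequality along the middle line, followed by Hopf's barrier at $0$, gives (ii).
\end{proof}

\begin{Pro}\label{discs}
Let $\Sigma\subset\C^N$ be a CR submanifold and $c$ a CR curve of $\Sigma$. There are a constant $C_1$ and a quantity $|p|_t$, uniformly comparable to $|p-c(t)|$ for $t$ near $0$ and $p\in\Sigma$ near $c(0)$, such that the following holds for all small $L>0$. If
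\[
|t_0|\le2L,\qquad 0<r\ell\le L,\qquad |p|_{t_0}\le r,
\]
then there is a holomorphic map $A:D_\ell\to\C^N$, of class $C^1$ up to the boundary, with $A(0)=p$, $A(\partial D_\ell)\subset\Sigma$ and
\begin{gather}
|A'|\le C_1r,\qquad \dist(A,c)\le C_1r,\label{thin}\\
|A(x)|_{t_0+rx}\le|p|_{t_0}+C_1\ell r^2\quad\text{for }-\ell\le x\le0.\label{drift}
\end{gather}
\end{Pro}
\begin{proof}
Suppose first that $\Sigma$ is generic, with defining map $\varrho$ valued in $\R^\nu$. Choose $R(t)\in GL_N(\C)$, smooth in $t$, such that
\[
d\varrho_{c(t)}(R(t)w)=\Re w''\quad\text{for }w=(w',w'')\in\C^{N-\nu}\times\C^\nu,
\]
and set $|p|_t=|R(t)^{-1}(p-c(t))|$. Cut off $c$ and $R$ outside a neighborhood of $0$. For $g=c$ or $R$, define the entire function
\[
g_r(\tau)=\pi^{-1/2}\int_\R g(t_0+rs)e^{-(\tau-s)^2}ds .
\]
The kernel reproduces affine functions. Hence, for $x\in[-\ell,0]$ and $t=t_0+rx$, the holomorphic map $Z(\tau,w)=c_r(\tau)+rR_r(\tau)w$ satisfies
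\begin{equation}\label{Z}
Z(\tau,w)=c(t)+r\big((\tau-x)\dot c(t)+R(t)w\big)+O(r^2)
\end{equation}
for $|\tau-x|\le3$, $|w|\le4$. By Cauchy's inequalities, the derivatives of the remainder are $O(r^2)$ on smaller sets. Since $d\varrho_{c(t)}$ annihilates $\C\dot c(t)$, we get
\[
\varrho(Z(\tau,w))=r\Re w''+r^2E(\tau,w),
\]
where $E$ is bounded in $C^3(\overline D_\ell\times\{|w|\le3\})$, uniformly in $r,\ell,t_0$.

Define $w_0$ by $Z(0,w_0)=p$. Then $r|w_0|\le|p|_{t_0}+Cr^2\le2r$. Consider Bishop's equation
\[
v=-r\,\mathcal T\big[E(\cdot,w_0+(0,v))\big].
\]
On the ball $\|v\|\le1$, the right side has norm and Lipschitz constant at most $Cr\ell\le CL$, by Lemma~\ref{strip}. For small $L$ there is therefore a solution, which is holomorphic, with $v(0)=0$ and $\|v\|\le Cr\ell$. Put $w=w_0+(0,v)$ and $A(\tau)=Z(\tau,w(\tau))$. The equation says that $\varrho(A)$ is constant on $\partial D_\ell$, and its value is $\varrho(p)=0$. Now \eqref{Z} gives \eqref{thin}. It also gives $|A(x)|_t\le r|w(x)|+Cr^2$, whence \eqref{drift}.

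In general, $\Sigma$ is locally the graph of a CR map $g$ over a generic manifold. We define $|p|_t$ and construct $A$ in that manifold. By the approximation theorem of \cite{BT}, $g$ is a uniform limit of holomorphic polynomials on a fixed neighborhood of the base point. So $g\circ A$ extends holomorphically from $\partial D_\ell$ to $D_\ell$. The extension is $C^{1,1/2}$, and its derivative is $O(r)$ on the boundary, hence everywhere. The disc $(A,g\circ A)$ has the required properties.
\end{proof}

\section{Moving singularities along the discs}
Let $M\subset\C^n$ be generic of codimension $d$, let $f$ be a CR distribution on $M$, and put
\[
\Lambda=\{(q,\theta)\in M\times\C^n:\ \theta\cdot T_qM\subset\R\}\subset T^*\C^n=\C^{2n}.
\]
We recall the wave front set of \cite{BCT}, following \cite[\S\S1--2]{EG}. Let $X\subset M$ be maximally real, $q\in X$, and let $\theta\ne0$ be real on $T_qX$. Then $(q,\theta)\notin\WF(f)$ means that, near $q$, the trace $f|_X$ is a finite sum of boundary values of holomorphic functions on wedges with edge $X$ and directions $i\mathcal C_j$, where $\theta<0$ on the open cones $\mathcal C_j\subset T_qX$. We use three results of \cite{BCT}.

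\begin{itemize}
\item[(W1)] $\WF(f)$ is a closed conic subset of $\Lambda\setminus0$ and does not depend on $X$. Its fiber over $q$ is empty if and only if $f$ extends holomorphically to a neighborhood of $q$.
\item[(W2)] Let $X=\{x+i\Upsilon(x)\}$ with $\Upsilon(0)=0$, $d\Upsilon(0)=0$. Let $\chi$ be a cut-off equal to $1$ near $0$, and let $K$ exceed a certain absolute multiple of $\sup|\Upsilon''|$. If
\[
\int_Xe^{-i\zeta\cdot Z-K\sqrt{\zeta^2}\,(z-Z)^2}\chi f\,dZ=O(e^{-\epsilon|\zeta|})
\]
for $z$ near $0$ in $\C^n$ and $\zeta$ in a complex conic neighborhood of $\theta\in\R^n\setminus0$, then $(0,\theta)\notin\WF(f)$.
\item[(W3)] The Levi form of $M$ is semidefinite at each covector of $\WF(f)$.
\end{itemize}

\begin{Lem}\label{fbi}
Assume $0\in M$ and $T_0M=\C^{n-d}\times\R^d$, and put $\kappa(q,\theta)=(q-i\theta,i\theta)$. On a ball $U\subset\C^n$ about $0$ there are a smooth real function $\Phi$ and a plurisubharmonic function $u\le\Phi$, possibly $\equiv-\infty$, with the following properties. The map $\kappa$ sends a neighborhood of $(0,0)$ in $\Lambda$ onto the graph of $2\partial\Phi$. In this neighborhood, and for $\theta\ne0$,
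\[
(q,\theta)\in\WF(f)\iff u(q-i\theta)=\Phi(q-i\theta).
\]
\end{Lem}
\begin{proof}
Since $T_0M\oplus i\Lambda_0=\C^n$, we can use $z=q-i\theta$ as a coordinate on $\Lambda$ near $(0,0)$. Set $\Phi(z)=\frac12\Re\theta^2$. As $\theta\cdot dq$ is real on $\Lambda$, we have $d\Phi=\Re(i\theta\cdot dz)$, that is, $2\partial\Phi=i\theta$.

Let $X_t=M\cap\{\Im(z_1,\dots,z_{n-d})=t\}$, and let $\chi=\chi(\Re Z)$ be a cut-off with small support, equal to $1$ near $0$. For $\lambda\ge1$ and $q,\theta\in\C^n$, put
\[
G_t(q,\theta)=\int_{X_t}e^{\lambda\psi}\chi f\,dZ,\qquad \psi=i\theta\cdot(q-Z)-\tfrac12(q-Z)^2.
\]
Then $e^{\lambda\theta^2/2}G_0(q,\theta)$ is an entire function $T_\lambda$ of $q-i\theta$. For small $t,q,\theta$, the function $\Re\psi$ has a negative upper bound on $X_t\cap\operatorname{supp}d\chi$. Since $f$ is CR, Stokes' formula shows that $G_t-G_0$ decays exponentially in $\lambda$, uniformly. If moreover $(q,\theta)\in\Lambda$ and $q\in X_t$, then $|\Im(\theta\cdot(q-Z))|\le C|\theta||q-Z|^2$ on $X_t$, and so
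\begin{equation}\label{phase}
\Re\psi\le-\tfrac18|q-Z|^2\quad\text{on }X_t\cap\operatorname{supp}\chi.
\end{equation}
Thus $|T_\lambda|\le C\lambda^Ce^{\lambda\Phi}$ on a small ball $U$. Let $u$ be the decreasing limit, as $k\to\infty$, of the upper regularizations of $\sup_{\lambda\ge k}\lambda^{-1}\log|T_\lambda|$. It is plurisubharmonic and $u\le\Phi$. Also, $u<\Phi$ at $q-i\theta$ if and only if $G_t$ decays exponentially, uniformly on a complex neighborhood of $(q,\theta)$.

It remains to check that this decay means $(q,\theta)\notin\WF(f)$. By \eqref{phase} we may shrink the support of $\chi$ about $q$ at will. After a complex affine change, $q=0$ and $T_0X_t=\R^n$. The phase at a nearby point $(z,\theta')$ becomes $i\theta'\cdot(z-Z)-Q(z-Z)$ for a quadratic form $Q$, and \eqref{phase} becomes $\Re\psi\le-a|Z|^2$ with $a>0$.

Let $(0,\theta)\notin\WF(f)$. For each boundary value in the definition, take $v\in\mathcal C_j$ and move the contour to $Z+is\chi_1(Z)v$. Here $s>0$ is small, $0\le\chi_1\le1$, $\chi_1(0)=1$, and $\chi_1$ has small support. On the new contour
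\[
\Re\psi\le-a|Z|^2+s\chi_1\,(\theta\cdot v+C|Z|+Cs)<0,
\]
which gives the decay.

Conversely, assume the decay. For large $K$ and $\theta'$ near $\theta$, the quadratic form $K\sqrt{\theta'^2}\,v^2-Q(v)$ has positive definite real part on $\R^n$. Write the corresponding Gaussian as a Fourier integral. The integral in (W2), for $\zeta=\lambda\theta'$, then equals a bounded factor times
\[
e^{-i\lambda\theta'\cdot z}\lambda^{n/2}\int_{\R^n}G_t(z,\theta'+\eta)\,e^{-\lambda P(\eta)}d\eta,
\]
where $\Re P(\eta)\ge2b|\eta|^2$ and $b>0$ does not depend on $\chi$. Shrink $\operatorname{supp}\chi$ so that $|\Im Z||\eta|\le a|Z|^2+b|\eta|^2$ on it. For $|z|+|\theta'-\theta|\le\epsilon$ we get
\[
|G_t(z,\theta'+\eta)|\le C\lambda^C(1+|\eta|)^Ce^{\lambda b|\eta|^2+C\epsilon\lambda(1+|\eta|)}.
\]
The integral over a small ball $|\eta|\le\delta$ decays exponentially by assumption. The rest does so if $\epsilon$ is small relative to $\delta^2$. The factor $e^{-i\lambda\theta'\cdot z}$ is absorbed by decreasing $\epsilon$, and (W2) applies.
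\end{proof}

Fix a concentric ball $U'\Subset U$. For small $m>0$, we call $z\in U'$ \emph{$m$-regular} if $u\le\Phi-m$ on the closed ball of center $z$ and radius $m$.

\begin{Pro}\label{hopf}
Given $C_2$, the following holds for all small $m>0$. Let $e^{C_0\ell}\le m^{-1/2}$, and let $H=(A,B):\overline D_\ell\to U'\times\C^n$ be a $C^1$ map such that
\begin{gather*}
|dH|\le C_2,\quad|\bar\partial H|\le C_2m^6\quad\text{on }D_\ell,\\
|B-2\partial\Phi(A)|\le C_2m^6\quad\text{on }\partial D_\ell.
\end{gather*}
If all points of $A(I_\ell)$ are $m$-regular, then $A(0)$ is $m^4$-regular.
\end{Pro}
\begin{proof}
Note that $\ell\le|\log m|$. Subtracting the Cauchy transform of $\bar\partial H$, we obtain a holomorphic map within $C\ell m^6\le m^5$ of $H$. By Cauchy's inequality, its derivative is bounded by a constant at all points whose distance from $\partial D_\ell$ is at least $m^5/2$. Precompose it with the homothety of center $(-1+i)/2$ and ratio $1-m^5$. We get a map $\tilde H=(\tilde A,\tilde B)$, holomorphic near $\overline D_\ell$, with
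\[
|\tilde H'|\le C,\qquad|\tilde H-H|\le C\ell m^5.
\]
Let $P$ be the primitive of $\tilde B\cdot\tilde A'$ with $P(0)=\Phi(\tilde A(0))$. Integration along the boundary gives $|\Re P-\Phi(\tilde A)|\le C\ell^2m^5\le m^4$ on $\partial D_\ell$.

Let $|z-A(0)|\le m^4$. Put $\tau_0=im^2$ and $a=z-\tilde A(\tau_0)$, so that $|a|\le Cm^2$. The function
\[
v=u(\tilde A+a)-\Re(P+\tilde B\cdot a)
\]
is subharmonic near $\overline D_\ell$. By Taylor's formula for $\Phi$,
\[
v\le(u-\Phi)(\tilde A+a)+Cm^4\quad\text{on }\partial D_\ell.
\]
Thus $v\le Cm^4$ on $\partial D_\ell$ and $v\le Cm^4-m$ on $I_\ell$. Lemma~\ref{strip}(ii) yields $v(\tau_0)\le Cm^4-m^{7/2}$. On the other hand,
\[
P(\tau_0)+\tilde B(\tau_0)\cdot a=P(0)+\int_0^{\tau_0}(\tilde B-\tilde B(\tau_0))\cdot\tilde A'\,d\tau+\tilde B(\tau_0)\cdot(z-\tilde A(0)).
\]
This is $\Phi(z)+O(m^4)$, since $\tilde B$ is bounded by the maximum principle. Hence $u(z)-\Phi(z)\le Cm^4-m^{7/2}\le-m^4$.
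\end{proof}

We write $g=O_c(\omega)$ if $|g|\le C\omega(\dist(\cdot,c))$ near each point of the curve $c$.

\begin{Def}\label{flat}
Let $\Sigma\subset\C^N$ be a CR submanifold, $c$ a CR curve of $\Sigma$, and $Y\subset\C^{N'}$ a real submanifold. Let $F$ be a map from a neighborhood of $c$ in $\C^N$ to $\C^{N'}$, with $F(c)\subset Y$. We call $F$ a \emph{flat map of $\Sigma$ to $Y$ along $c$} if, for some $\omega$ satisfying \eqref{log},
\[
\bar\partial F=O_c(\omega)\ \text{ in }\C^N,\qquad\dist(F,Y)=O_c(\omega)\ \text{ on }\Sigma.
\]
\end{Def}
The statement in the Introduction is the case $F=\mathrm{id}$ of the following.

\begin{Thm}\label{main}
Let $M\subset\C^n$ be a generic submanifold, $f$ a CR distribution on $M$, and $F$ a flat map of $\Sigma$ to $\Lambda\setminus0$ along $c$. Then $\Gamma=F\circ c$ is either contained in $\WF(f)$ or disjoint from it.
\end{Thm}
\begin{proof}
By connectedness it suffices to work near one parameter value, say $t=0$. After an affine change of coordinates and a dilation of $\theta$, Lemma~\ref{fbi} applies near $\Gamma(0)$, and the first component $\phi$ of $\kappa\circ F$ maps a neighborhood of $c(0)$ into $U'$. Take $L$ small, as in Proposition~\ref{discs}, with $6C_1L\le1$. Let $-L\le a<b\le L$ and $\Gamma(a)\notin\WF(f)$. We prove that $\Gamma(b)\notin\WF(f)$; the converse follows by reversing $c$.

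Since $u$ is upper semicontinuous, there is $\delta\in(0,L]$ such that $\phi(p)$ is $\delta$-regular whenever $|p|_t\le\delta$ for some $t\in[a-\delta,a]$. Put
\begin{gather*}
m_j=e^{-4^j},\qquad\ell_j=\frac{4^j}{2C_0},\\
\rho_j=\sup\{r\le1:\omega(r)\le m_j^6\},\qquad r_j=\min\Big(\frac{\rho_j}{2C_1},\frac\delta{\ell_j}\Big).
\end{gather*}
The $r_j$ are positive and nonincreasing, and $\omega(C_1r_j)\le m_j^6$. Moreover,
\[
\int_0^1|\log\omega|\,dr=\int_0^\infty\big|\{r\le1:|\log\omega(r)|>s\}\big|\,ds\le6+18\sum_{j\ge0}4^j\rho_j.
\]
So \eqref{log} implies $\sum\ell_j\rho_j=\infty$, and therefore $\sum\ell_jr_j=\infty$.

Fix a large $j_0$. Set $t_{j_0}=a$ and $t_{j+1}=t_j+r_j(\ell_j-1)$, and let $J$ be the first index with $t_J\ge b$. Then $t_J\le2L$ and $\sum_{j_0\le j<J}\ell_jr_j\le2(t_J-a)\le6L$. Consequently
\[
\delta_j:=C_1\sum_{j\le i<J}\ell_ir_i^2\le r_j\qquad(j_0\le j\le J).
\]
We claim that
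\begin{equation}\label{induction}
\phi(p)\text{ is $m_j$-regular if $p\in\Sigma$ and $|p|_t\le\delta_j$ for some }t\in[a-\delta,t_j].
\end{equation}
For $j=j_0$ this follows from the choice of $\delta$. Assume it for some $j<J$. To prove it for $j+1$, we need only consider $t\in[t_j,t_{j+1}]$ and $|p|_t\le\delta_{j+1}$. Let $A$ be the disc through $p$ given by Proposition~\ref{discs} for $t$, $r_j$ and $\ell_j$. For $x\in I_{\ell_j}$ we have $t+r_jx\in[a-\delta,t_j]$ and, by \eqref{drift},
\[
|A(x)|_{t+r_jx}\le\delta_{j+1}+C_1\ell_jr_j^2=\delta_j.
\]
So $\phi(A(x))$ is $m_j$-regular. By \eqref{thin} and Definition~\ref{flat}, the map $H=\kappa\circ F\circ A$ satisfies the hypotheses of Proposition~\ref{hopf} with $m=m_j$ and with $C_2$ independent of $j$. Since $m_j^4=m_{j+1}$, the claim follows.

Taking $j=J$ and $p=c(b)$ in \eqref{induction}, we get $u<\Phi$ at $\phi(c(b))$, that is, $\Gamma(b)\notin\WF(f)$.
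\end{proof}

\section{Lifting flat curves to the conormal bundle}
We now derive statements whose hypotheses bear on $M$ alone. Two remarks are needed.

First, flatness passes to derivatives. If $g$ is smooth and $g=O_c(\omega)$, then Taylor's formula with step $r\omega(2r)^{1/2}$ gives, locally,
\[
\sup_{\dist(\cdot,c)\le r}|dg|\le Cr^{-1}\omega(2r)^{1/2}.
\]
Hence we can enlarge $\omega$, preserving \eqref{log}, so that $dg=O_c(\omega)$ as well. In particular $dg=0$ on $c$.

Second, consider a real vector bundle $\{(q,\theta):\mathsf A(q)\theta=0\}$ over a CR submanifold, where $\mathsf A(q)$ is a surjective real linear map defined on a fixed complex vector space. A lift $(\gamma,\theta)$ of a CR curve $\gamma$ is a CR curve of the bundle, or a \emph{CR lift}, exactly when
\[
\mathsf A\dot\theta=-(D_{\dot\gamma}\mathsf A)\theta,\qquad\mathsf A(i\dot\theta)=-(D_{i\dot\gamma}\mathsf A)\theta.
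\]
If the fibers are totally real, as for $\Lambda$, these linear equations determine $\dot\theta$. The CR lifts then form a vector space, and at most one passes through each point. If the fibers are maximally real, exactly one does.

\begin{Thm}\label{lift}
Let $S\subset\C^N$ be generic, and let $\sigma$ be a flat map of $S$ to $M$ along $c$ whose differential is injective on $c$. Put $\gamma=\sigma\circ c$ and $E_t=d\sigma_{c(t)}(\C^N)$. Then, for any CR distribution $f$ on $M$, the set
\[
\{(\gamma(t),\theta)\in\WF(f):\ \theta\cdot E_t=0\}
\]
is a union of CR lifts of $\gamma$ to $\Lambda$. In particular its fibers are linearly isomorphic cones.
\end{Thm}
\begin{proof}
By uniqueness of CR lifts we may work near one point $q$ of $\gamma$. We may also assume $N<n$. Let $k$ be the CR dimension of $S$, and let $\tilde\sigma:S\to M$ be $\sigma$ followed by the nearest point projection. By the first remark, $\tilde\sigma-\sigma|_S$ and $\bar\partial\sigma$ are $O_c(\omega)$ together with their first derivatives.

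Choose $n-N$ vectors of $T_qM$ which form a complex basis modulo $d\sigma(\C^N)$. Let $M_1\subset M$ be a submanifold containing $\tilde\sigma(S)$ whose tangent space at $q$ is spanned by these vectors and $T_q\tilde\sigma(S)$. It is generic, of CR dimension $k$; let $\Lambda_1$ be its conormal bundle. Computing on maximally real submanifolds of $M_1$, we see from (W1) that $f$ and $f|_{M_1}$ have the same wave front set over $M_1$.

Write $TS=T^cS\oplus V$. For $\zeta\in S$, let $\mathcal B_\zeta$ consist of the covectors of $\Lambda_1$ at $\tilde\sigma(\zeta)$ which annihilate $d\tilde\sigma(V_\zeta)$. Since $d\tilde\sigma(V)$ injects into $TM_1/T^cM_1$, this is a real bundle of rank $(n-k)-(N-k)=n-N$. If $\theta\in\mathcal B_\zeta$ and $v\in T^c_\zeta S$, then $\theta\cdot d\tilde\sigma(v)$ and $\theta\cdot d\tilde\sigma(iv)$ are both real. As $d\tilde\sigma=\partial\sigma+O_c(\omega)$ on $TS$, and $TS$ spans $\C^N$, it follows that
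\begin{equation}\label{ann}
\theta\cdot\partial\sigma(\zeta)=|\theta|\,O_c(\omega)\quad\text{for }\theta\in\mathcal B_\zeta.
\end{equation}
In particular $\mathcal B_{c(t)}$ is the annihilator of $E_t$ in $\Lambda_1$.

Order the coordinates so that $\sigma=(\sigma',\sigma'')\in\C^N\times\C^{n-N}$ with $\partial\sigma'$ invertible, and write $\theta=(\theta',\eta)$. The map $\theta\mapsto\eta$ is a complex isomorphism on the annihilator of $E_t$. Near $c$ it therefore sends $\mathcal B$ onto a bundle $\Sigma\subset S\times\C^{n-N}$ with maximally real fibers. This $\Sigma$ is generic, and each of its points over $c$ lies on a CR lift $\tilde c$ of $c$. By \eqref{ann},
\[
F(\zeta,\eta)=\big(\sigma(\zeta);\,-\eta\,\partial\sigma''(\partial\sigma')^{-1},\,\eta\big)
\]
is a flat map of $\Sigma$ to $\Lambda_1\setminus0$ along each nonzero $\tilde c$. By Theorem~\ref{main} for $M_1$, the set in the statement is a union of curves $\Gamma=F\circ\tilde c$. These are CR curves of $\Lambda_1$, because on $\tilde c$ the differential $dF$ is complex linear and maps $T\Sigma$ into $T\Lambda_1$.

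It remains to see that such a curve $\Gamma\subset\WF(f)$ is also a CR curve of $\Lambda$. Extend it to a section $\Theta=i\partial\varrho$ of $\Lambda$, with $\varrho$ real and vanishing on $M$, and put $v=\dot\gamma$. The vector $(iv,D_{iv}\Theta)$ is tangent to both $\Lambda$ and $\Lambda_1$. It differs from $i\dot\Gamma\in T\Lambda_1$ by $(0,\beta)$, where
\[
\beta_j=(D_{iv}\Theta-iD_v\Theta)_j=2\sum_l\varrho_{z_j\bar z_l}\bar v_l.
\]
Thus $\beta$ is real on $TM_1$, and so $\beta\cdot v=0$. This says that $v$ is a null vector of the Levi form, and (W3) gives $\beta\cdot T^cM=0$. Since $M_1$ is generic, $TM=TM_1+T^cM$. Hence $\beta$ is real on $TM$, and $i\dot\Gamma\in T\Lambda$.
\end{proof}

For \eqref{example} one takes $S=\{y_2=y_1^2\}\subset\C^2$ and $\sigma(z_1,z_2)=(z_1,z_2,0)$.

\begin{Cor}\label{curves}
Let $\gamma$ be a CR curve of a generic manifold $M$. Assume one of the following:
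\begin{itemize}
\item[(i)] $\gamma=\sigma\circ c$, where $\sigma$ is a flat map of $\C$ to $M$ along a plane curve $c$;
\item[(ii)] $M$ has CR dimension $1$ and its Levi form is $O_\gamma(\omega)$, with $\omega$ as in \eqref{log}.
\end{itemize}
Then the part of $\WF(f)$ over $\gamma$ is a union of CR lifts of $\gamma$. In particular, a CR distribution which extends holomorphically at one point of $\gamma$ extends at all of them.
\end{Cor}
\begin{proof}
In case (i), $E_t=\C\dot\gamma(t)\subset T^cM$ is annihilated by all of $\Lambda$, so we apply Theorem~\ref{lift} and (W1).

We reduce (ii) locally to (i). Choose a linear coordinate $z_1=x+iy$ which is injective on $T^cM$ and maps $\gamma$ onto a graph $c=\{y=a(x)\}$, and parametrize $\gamma$ by $x$. Let $X$ and $Y=iX$ be the lifts of $\partial_x$ and $\partial_y$ to $T^cM$. The bracket $[X,Y]$ has no $z_1$-component, so it has the size of the Levi form. Put $\sigma(x+iy)=\exp((y-a(x))Y)\gamma(x)$. Then $e:=2\partial_{\bar z_1}\sigma=\sigma_x-X(\sigma)$ vanishes on $c$ and satisfies $\partial_ye=(DY)e+[X,Y]$. Gronwall's lemma gives $e=O_c(\omega(C\,\cdot))$.
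\end{proof}

Holomorphic functions with no growth condition are covered by the next lemma.

\begin{Lem}\label{baire}
Let $M$ be an open piece of the smooth boundary of a domain $\Omega$, with $M+s\nu\subset\Omega$ for a fixed unit vector $\nu$ and all small $s>0$. Let $p,q\in M$. If every continuous CR function on $M$ which extends holomorphically at $p$ also extends at $q$, then the same is true for every holomorphic function on $\Omega$.
\end{Lem}
\begin{proof}
Let $f$ be holomorphic on $\Omega$ and extend to the ball $B(p,2\delta)$. Consider the Fr\'echet space of continuous CR functions on $M$ equipped with a holomorphic extension to $B(p,\delta)$. Those which have an extension to $B(q,1/k)$ bounded by $k$ form a closed set, and these sets cover the space. By Baire's theorem and linearity, all elements extend to a single small ball $B(q,1/k)$. For small $s$ this applies to $f(\cdot+s\nu)$. Hence $f$ extends to $B(q+s\nu,1/k)$, which contains $q$.
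\end{proof}

With $\sigma(\zeta)=(\zeta,ib)$ we recover the theorem of \cite{BKZ}. All that is used of \eqref{model} is $h(z_1,b)=O(\omega(|y_1|))$ for the single value $y_2=b$.

We turn to the Gevrey class $G^2$, defined by local bounds $|\partial^\alpha g|\le C^{|\alpha|+1}|\alpha|!^2$. It is stable under composition, inversion and flows. Let $\mathfrak g$ be the Lie algebra generated by the sections of $T^cM$, and $\mathfrak g_q\subset T_qM$ its value at $q$.

\begin{Thm}\label{gevrey}
Let the generic manifold $M$ and its CR curve $\gamma$ be of class $G^2$, and let $\dim\mathfrak g_{\gamma(t)}$ be constant. Then the covectors of $\WF(f)$ over $\gamma$ which annihilate $\mathfrak g$ form a union of CR lifts of $\gamma$. If $\mathfrak g=T^cM$ along $\gamma$, for instance if $M$ is a hypersurface of infinite commutator type at each point of $\gamma$, then $\gamma$ propagates holomorphic extension.
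\end{Thm}
\begin{proof}
We work locally. Choose $G^2$ fields $V_1,\dots,V_\mu\in\mathfrak g$ which form a basis along $\gamma$, with $\gamma$ an integral curve of $V_1$. Let $Y\subset M$ be the $G^2$ manifold parametrized by
\[
(t,s)\mapsto\exp(s_2V_2)\cdots\exp(s_\mu V_\mu)\gamma(t).
\]
By the formal Nagano theorem \cite[Proposition~5.1]{BER}, at each point of $\gamma$ there is a formal submanifold of dimension $\mu$ to which all fields of $\mathfrak g$ are formally tangent. The Taylor series of our parametrization takes values in it and has rank $\mu$, so it parametrizes it. Hence the sections of $T^cM$ are tangent to $Y$ to infinite order along $\gamma$.

Fix $q\in\gamma$ and a complex linear map $\pi:\C^n\to\C^N$ which is bijective on $\mathfrak g_q+i\mathfrak g_q$. Then $S=\pi(Y)$ is generic, with the same CR dimension as $M$, and $c=\pi\circ\gamma$ is a CR curve of $S$. By the tangency just proved, $g=(\pi|_Y)^{-1}:S\to M$ satisfies the tangential Cauchy--Riemann equations to infinite order on $c$.

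Let $S_0\subset S$ be a maximally real $G^2$ manifold containing $c$, and let $\alpha$ be a $G^2$ parametrization of $S_0$. By the Gevrey version of Whitney's extension theorem \cite{B}, a $G^2$ function on $\R^N$ has locally a $G^2$ extension to $\C^N$ whose $\bar\partial$ vanishes to infinite order on $\R^N$. Extend $g\circ\alpha$ and $\alpha$ in this way, and let $\sigma$ be the first extension composed with the inverse of the second. Then $\bar\partial\sigma$ vanishes to infinite order on $c$.

The same is true of $\sigma|_S-g$. Indeed, it vanishes on $S_0$ and satisfies the tangential equations to infinite order on $c$, and these equations express the derivatives transversal to $S_0$ through those along $S_0$.

A $G^2$ function vanishing to infinite order on $c$ is bounded, at distance $r$ from $c$, by $\inf_jC^{j+1}j!\,r^j\le C'e^{-a/r}$ with $a>0$. So $\sigma$ is a flat map of $S$ to $M$ along $c$. On $c$ we have $\pi\circ d\sigma=\mathrm{id}$ and $E_t=\mathfrak g_{\gamma(t)}+i\mathfrak g_{\gamma(t)}$. Theorem~\ref{lift} and (W1) conclude the proof.
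\end{proof}

\section{Bumping a tube along a half-line}
To prove optimality we enlarge a tube by a pseudoconvex bump, as Pinton \cite{P} does for $e^{-1/|y_1|^s}$ with $s<1$.

\begin{Pro}\label{bump}
Let $h$ be smooth and even, with $h(0)=h''(0)=0$, $h''$ strictly increasing on $[0,\infty)$, and $\int_0^1\log h''>-\infty$. Then some holomorphic function on $\Omega=\{x_2>h(y_1)\}\subset\C^2$ extends at every point $(x_1,0)$ with $x_1>0$, but not at $0$.
\end{Pro}
\begin{proof}
For $j\ge j_0$, with $j_0$ large, define $r_j>0$ by $h''(r_j)=2^{-j}$. The integral condition gives $\sum r_j<\infty$. Take $\beta\in C_c^\infty(\R)$ with $\beta(y)=1-y^2/2$ for $|y|\le1$. Take a smooth $\chi:\R\to[0,1]$ with $|\chi''|\le\frac12$, equal to $0$ on $(-\infty,0]$ and to $1$ on some half-line $[K,\infty)$. Put $a_j=K\sum_{i\ge j}r_i$ and
\[
w_j(x+iy)=2^{-j}r_j^2\,\chi\Big(\frac{x-a_{j+1}}{r_j}\Big)\beta\Big(\frac y{r_j}\Big),\qquad w=\sum_{j\ge j_0}w_j.
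\]
We may take $\beta\ge0$. Then $w\ge0$ is $C^2$, $w(0)=0$, and $w>0$ on the positive real axis. We have $|\Delta w_j|\le C2^{-j}$ everywhere, and
\[
\Delta w_j\le2^{-j-1}\mathbf 1_{\{x\ge a_{j+1}\}}-2^{-j}\mathbf 1_{\{x\ge a_j\}}\quad\text{for }|y|\le r_j.
\]
Given $y\ne0$, let $k\ge j_0$ be the first index with $r_k<|y|$. The terms with $j<k$ telescope to at most $2^{-k}$, and the others contribute at most $C2^{-k}$. Since $2^{-k}\le h''(y)$, we get $\Delta w\le Ch''(y)$. This extends to $y=0$ by continuity.

So $h(y)-w/C$ is subharmonic, and $\{x_2>h(y_1)-w(z_1)/C\}$ is a domain of holomorphy. It contains $\Omega$ and the points $(x_1,0)$ with $x_1>0$, but not $0$. We take a holomorphic function on it which is unbounded on the sequence $(0,1/j)$.
\end{proof}

\begin{Thm}\label{sharp}
Let $n>d\ge1$. For every nondecreasing $\omega:[0,\infty)\to[0,1]$ which violates \eqref{log}, Theorems~\ref{main} and~\ref{lift}, with this $\omega$ in Definition~\ref{flat}, fail for some generic $M\subset\C^n$ of codimension $d$. Theorem~\ref{gevrey} fails if $G^2$ is replaced by any Gevrey class of order greater than $2$.
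\end{Thm}
\begin{proof}
Let $\psi\ge0$ be smooth, supported in $[\frac12,1]$, with integral $1$. Define $h$ by $h(0)=h'(0)=0$ and
\[
h''(y)=e^{-|y|^{-1/2}}\int\omega(s|y|)\psi(s)\,ds.
\]
Then $h$ is smooth and satisfies the hypotheses of Proposition~\ref{bump}, and $h+|h'|\le2\omega(|y|)$ for $|y|\le1$. By Lemma~\ref{baire}, some continuous CR function $f$ on $\partial\Omega$ extends at $(1,0)$ but not at $0$. Regard it as a CR function on $\partial\Omega\times\C^{n-2}$, and restrict it to
\[
M=\partial\Omega\times\C^{n-d-1}\times\R^{d-1}.
\]
By (W1), $\WF(f)$ is empty over $(1,0,\dots,0)$ and contains one of the covectors $\pm i\,dz_2$ over $0$. Yet the holomorphic maps $\sigma(\zeta)=(\zeta,0,\dots,0)$ and $F(\zeta)=(\sigma(\zeta),\pm i\,dz_2)$ stay within $C\omega(|\Im\zeta|)$ of $M$ and $\Lambda$ respectively.

For the last assertion take $h''=e^{-1/|y|^s}$ with $0<s<1$. Then $M$ has Gevrey order $1+1/s$, which can be any number greater than $2$, and $\mathfrak g=T^cM$ along the $x_1$-axis.
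\end{proof}

\end{document}
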